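\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Minimum Sub-packetization of Optimal Access MDS Array Codes with Multiple Repair Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ MDS array code has the $\theta$-optimal access property if every node can be repaired by reading a $1/\theta$ fraction of each of any $k+\theta-1$ other nodes. For one value $\theta=\delta_0$, the smallest sub-packetization level $N$ of high-rate codes is known to grow like $\delta_0^{n/\delta_0}$. For several values $\delta_0<\cdots<\delta_{m-1}$ at once, the best published codes have the least common multiple $\delta$ of these values in the base of the exponential. In this paper, we prove that every such code, linear or not, satisfies $N\ge\Lambda^{k-1}$, where $\Lambda=\prod_z(\delta_z/\delta_{z-1})^{1/\delta_z}$ and $\delta_{-1}=1$. When each $\delta_z$ divides the next one, we construct codes with $N=\Lambda^n$ over fields of linear size. This determines the growth rate for all such sets, and the exact minimum of $N$ in the usual repair model when $n$ is a large enough multiple of $\delta$. For an arbitrary set of values, we construct codes with $N\le454\,\delta^2(12.2\,\delta_0)^{\lceil n/\delta_0\rceil}$. Hence any number of larger repair degrees can be supported at the price of an absolute constant factor in the base. This constant cannot be smaller than $e$.
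\end{abstract}

\section{Introduction}
A distributed storage system spreads a file over many nodes, some of which are always out of service. An $(n,k)$ maximum distance separable (MDS) code protects the file against the loss of any $r=n-k$ nodes with the least possible redundancy. The most frequent event, however, is the loss of one node, and the main cost is then the data that must be read and transmitted to rebuild it. This cost can be reduced by using an \emph{array code}, in which each node stores $N$ symbols. The number $N$ is the \emph{sub-packetization level}.

Dimakis \emph{et al.} \cite{Dimakis} showed that a repair from $d=k+\theta-1$ helper nodes needs at least $dN/\theta$ symbols. The number $d$ is the \emph{repair degree}. A code has the \emph{$\theta$-optimal access property} if every node can be repaired from any $d$ helpers by reading only $N/\theta$ symbols of each. Since the number of available nodes varies, one would like a single code to have this property for all $\theta$ in a set
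\[
\delta_{[0:m)}=\{\delta_0,\ldots,\delta_{m-1}\},\qquad 2\le\delta_0<\cdots<\delta_{m-1}\le r .
\]
Following \cite{LLT}, we call this the \emph{$\delta_{[0:m)}$-optimal access property}, and we write $\delta=\mathrm{lcm}(\delta_0,\ldots,\delta_{m-1})$.

For a single degree the sub-packetization level is well understood. Tamo, Wang and Bruck \cite{TWB} proved $N\ge r^{(k-1)/r}$ for linear codes with $\theta=r$. Balaji, Vajha and Kumar \cite{BVK} proved $N\ge\min\{\theta^{\lceil(n-1)/\theta\rceil},\theta^{k-1}\}$ for linear codes in which the symbols read from a helper do not depend on the other helpers. Codes with $N=\theta^{\lceil n/\theta\rceil}$ were given in \cite{YB2,SVK} for $\theta=r$, in \cite{VBK} for $\theta\le4$, and in \cite{RKV,LWHY} for all $\theta$. Further single-degree constructions are surveyed in \cite{LTS}.

Much less is known for several degrees. Low-rate codes with optimal repair bandwidth were studied in \cite{MMK}. At high rate, Ye and Barg \cite{YB1} obtained $N=\delta^n$. Liu, Li and Tang \cite{LLT} reduced this to $\delta^{\lceil n/\delta_0\rceil}$ for $\delta_0\le4$, and to $\mathrm{lcm}(4,\delta)^{\lceil n/4\rceil}$ otherwise. Here $\delta$ can be exponential in $r$. We know of no published lower bound that takes more than one degree into account, so the real cost of the additional degrees has been unclear.

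In this paper, we determine this cost exactly for an infinite family of degree sets, and up to a constant factor in the base for all degree sets. Put $\delta_{-1}=1$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\prod_{z=0}^{m-1}\Big(\frac{\delta_z}{\delta_{z-1}}\Big)^{1/\delta_z}.
\end{equation}
The results are as follows.
\begin{itemize}
\item Every code with the $\delta_{[0:m)}$-optimal access property has $N\ge\Lambda^{k-1}$ (Theorem \ref{thm:lower}). The code may be nonlinear, and the symbols read may depend on the helper set.
\item If $\delta_0\mid\delta_1\mid\cdots\mid\delta_{m-1}$ and $\delta\mid n$, then $N=\Lambda^n$ is achievable over fields of size $O(n)$. In the repair model of \cite{LLT}, this is the exact minimum once $n\ge(r+1)\delta$ (Theorem \ref{thm:chain}). For example, the minimum for $\{2,4,8,\ldots,r\}$ is $2^{n-n/r}$, whereas \cite{LLT} needs $r^{n/2}$.
\item For every degree set, $N\le454\,\delta^2(12.2\,\delta_0)^{\lceil n/\delta_0\rceil}$ is achievable (Theorem \ref{thm:general}). Thus the optimal base lies between $\delta_0$ and $12.2\,\delta_0$, whatever the number and the size of the other degrees.
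\end{itemize}
We do not determine the exact base when the degrees do not form a divisor chain. Our lower bound also does not apply to codes that minimize only the bandwidth, for which even the single-degree problem is open \cite{AG}.

The lower bound extends the intersection argument of \cite{TWB,BVK} to mixed degrees and to nonlinear codes. For the constructions, we reduce the coding problem to finding small arrays of numbers whose columns are negatively dependent. The passage from an array to a code uses block Vandermonde matrices acting on separate tensor factors, and it reduces global nonsingularity conditions to local ones, as in \cite{YB1,VBK,LWHY}. The new ingredients are the arrays. For divisor chains, we use the outcomes of a knockout tournament. For general degrees, we show that arrays of arbitrarily fine resolution exist with a bounded cost per column.

The paper is organized as follows. Section II fixes the model and introduces balanced arrays. Section III proves the lower bound. Section IV turns balanced arrays into codes, and Section V constructs the arrays. Section VI compares the resulting codes with earlier ones, and Section VII concludes.

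\section{Preliminaries}
We write $[a:b)=\{a,\ldots,b-1\}$ and $[a:b]=\{a,\ldots,b\}$. Throughout, $k\ge2$ and $r=n-k\ge\delta_{m-1}$. Constants in $O(\cdot)$ depend only on $\delta_{[0:m)}$.

\subsection{MDS Array Codes and the Optimal Access Property}
Let $\Sigma$ be a finite alphabet with at least two elements. An \emph{$(n,k)$ MDS array code} is a set of words $(\mathbf f_0,\ldots,\mathbf f_{n-1})\in(\Sigma^N)^n$ whose projection to any $k$ nodes is a bijection onto $(\Sigma^N)^k$. Our constructions are linear over $\Sigma=\F_q$ and are defined by parity-check equations
\begin{equation}\label{eq:pc}
\sum_{i=0}^{n-1}B_i^t\mathbf f_i=\mathbf 0,\qquad t\in[0:r),
\end{equation}
with $N\times N$ matrices $B_i$. Such a code is MDS if every $r$ block columns of its parity-check matrix form a nonsingular matrix.

The $\theta$-optimal access property means the following. For every node $i$ and every set $\mathcal H$ of $k+\theta-1$ other nodes, there are \emph{access sets} $\Omega_j\subseteq[0:N)$, $j\in\mathcal H$, each of size $N/\theta$, such that the symbols $\mathbf f_j[\Omega_j]$, $j\in\mathcal H$, determine $\mathbf f_i$. The code has \emph{fixed access sets} if $\Omega_j$ depends only on $i$ and $\theta$. This is the model of \cite{LLT}, and all our constructions belong to it.

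\subsection{Balanced Arrays}
Consider an $L\times b$ array with entries $u_i(x)\in[0,1)$, where $x\in[0:L)$ and $i\in[0:b)$. Rows may be repeated. Rows will index symbols and columns will index nodes. Symbol $x$ will be read in the repair of node $i$ with parameter $\theta$ exactly when $u_i(x)<1/\theta$. Let $\mathbf u=(u_0,\ldots,u_{b-1})$ be a uniformly random row, and let $\mathbf u_{-i}$ be this row without its $i$-th entry.

\begin{Definition}
Let $P\subset(0,1]$. The array is \emph{$P$-balanced} if
\begin{equation}\label{eq:bal}
\E\big[h(\mathbf u_{-i})\,\one(u_i<p)\big]\le p\,\E\big[h(\mathbf u_{-i})\big]
\end{equation}
for all $i\in[0:b)$, all $p\in P$, and all real functions $h$ on $[0,1)^{b-1}$ that are nonincreasing in each argument.
\end{Definition}

This is a weak form of negative association \cite{JP}; a similar one-coordinate condition appears in \cite{FM}. Taking $h=\pm1$ gives $\Pr(u_i<p)=p$. Inequality \eqref{eq:bal} always holds for $p=0$ and $p=1$. Deleting columns preserves balance. The \emph{product} of two $P$-balanced arrays, whose rows are all concatenations of a row of the first and a row of the second, is also $P$-balanced, as one sees by conditioning on one of the two parts.

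\begin{Lemma}\label{lem:star}
Suppose that the array is $\{1/\theta\}$-balanced for an integer $\theta\ge2$. Fix $i$ and let $\Omega=\{x:u_i(x)<1/\theta\}$. Then $[0:L)$ can be partitioned into \emph{stars}, each consisting of one center $x\in\Omega$ and $\theta-1$ leaves $y\notin\Omega$ with $u_j(y)\le u_j(x)$ for all $j\ne i$.
\end{Lemma}
\begin{proof}
For $Y\subseteq\Omega$, let $\Gamma$ be the set of rows $y$ for which some $x\in Y$ satisfies $u_j(y)\le u_j(x)$ for all $j\ne i$. The indicator of $\Gamma$ is a nonincreasing function of $\mathbf u_{-i}$, so $|\Gamma\cap\Omega|\le|\Gamma|/\theta$. Since $Y\subseteq\Gamma\cap\Omega$, we get $|\Gamma\setminus\Omega|\ge(\theta-1)|Y|$. Hall's theorem, applied with $\theta-1$ copies of each center, gives disjoint stars. They cover all rows because $|\Omega|=L/\theta$.
\end{proof}

\section{A Lower Bound on the Sub-packetization Level}
In this section, the code is an arbitrary MDS array code. We first show that access sets belonging to different nodes have a small intersection, even when the degrees differ.

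\begin{Lemma}\label{lem:inter}
Let $1\le t\le k-1$ and $r\ge\theta_1\ge\cdots\ge\theta_t\ge2$. Suppose that each node $i\in[1:t]$ is repaired from the helpers $j\in[0:k+\theta_i)\setminus\{i\}$ with access sets $\Omega_{i,j}$ of size $N/\theta_i$. Then
\[
|\Omega_{1,0}\cap\cdots\cap\Omega_{t,0}|\le\frac{N}{\theta_1\cdots\theta_t}.
\]
\end{Lemma}
\begin{proof}
Let $i\in[1:t]$, and let $\mathcal I$ be a $k$-subset of $[0:k+\theta_i)$ containing $i$. Regard the symbols of the nodes in $\mathcal I$ as free variables. Let $Y$ be the data read from $\mathcal I\setminus\{i\}$ in the repair of node $i$, and let $Z\in\Sigma^N$ be the data read from the other $\theta_i$ helpers. There is a function $\rho$ with $\rho(Y,Z)=\mathbf f_i$. Once the nodes in $\mathcal I\setminus\{i\}$ are fixed, $\rho(Y,\cdot)$ is a left inverse of the map $\mathbf f_i\mapsto Z$ from $\Sigma^N$ to itself. Hence:
\begin{itemize}
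\item[(a)] This map is a bijection.
\item[(b)] It is the inverse of $\rho(Y,\cdot)$. Thus, for $j\in\mathcal I\setminus\{i\}$, changing a symbol of node $j$ outside $\Omega_{i,j}$ does not change $Z$.
\end{itemize}

For $s\in[1:t]$, the nodes in $\mathcal N_s=[0:k+\theta_s)\setminus[1:s]$ are helpers of all of $1,\ldots,s$. For $j\in\mathcal N_s$, put $W_{s,j}=\bigcap_{i=1}^s\Omega_{i,j}$. Also put $W_{0,j}=[0:N)$.

Let $j,j'\in\mathcal N_s$ be distinct. Choose a $k$-subset $\mathcal I$ of $[0:k+\theta_s)$ that contains $[1:s]\cup\{j\}$ but not $j'$, and fix the nodes in $\mathcal I\setminus\{j\}$. By the MDS property, $\mathbf f_j\mapsto\mathbf f_{j'}$ is a bijection, so $\mathbf f_{j'}[W_{s,j'}]$ takes all possible values. By (b) for $i=1,\ldots,s$, it depends only on $\mathbf f_j[W_{s,j}]$. Therefore $|W_{s,j'}|\le|W_{s,j}|$. By symmetry, $|W_{s,j}|$ has the same value $w_s$ for all $j\in\mathcal N_s$. Put $w_0=N$.

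Now take $\mathcal I=[0:k)$ and fix its nodes other than $s$. Consider the $\theta_sw_s$ symbols $\mathbf f_j[W_{s,j}]$, $j\in[k:k+\theta_s)$. By (a) for $i=s$, they take all possible values as $\mathbf f_s$ varies. By (b) for $i<s$, they depend only on $\mathbf f_s[W_{s-1,s}]$. Thus $\theta_sw_s\le w_{s-1}$, and the lemma follows.
\end{proof}

\begin{Theorem}\label{thm:lower}
Every $(n,k)$ MDS array code with the $\delta_{[0:m)}$-optimal access property satisfies $N\ge\Lambda^{k-1}$. If the code has fixed access sets, then also $N\ge\min\{\Lambda^n,\delta_0^{k-1}\}$.
\end{Theorem}
\begin{proof}
For $i\in[1:k)$ and $z\in[0:m)$, let $\Omega_i^z$ be the access set at node $0$ when node $i$ is repaired from $[0:k+\delta_z)\setminus\{i\}$. For $x\in[0:N)$, let $\theta_i(x)$ be the largest $\delta_z$ with $x\in\Omega_i^z$, and let $\theta_i(x)=1$ if there is none. Then
\[
\ln\theta_i(x)=\sum_z\one\big(\theta_i(x)\ge\delta_z\big)\ln\frac{\delta_z}{\delta_{z-1}}\ \ge\ \sum_z\one(x\in\Omega_i^z)\ln\frac{\delta_z}{\delta_{z-1}}.
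\]
The average of the right-hand side over $x$ is $\ln\Lambda$. Hence some $x$ satisfies $\prod_{i=1}^{k-1}\theta_i(x)\ge\Lambda^{k-1}$. Relabel the nodes in $[1:k)$ so that the numbers $\theta_i(x)$ are nonincreasing, and apply Lemma \ref{lem:inter} to those exceeding $1$. The intersection contains $x$, so $N\ge\prod_i\theta_i(x)$.

With fixed access sets, $\theta_i(x)$ is defined for all $n$ nodes, and some $x$ satisfies $\prod_{i=0}^{n-1}\theta_i(x)\ge\Lambda^n$. The nodes may now be relabeled arbitrarily. If at most $k-1$ factors exceed $1$, Lemma \ref{lem:inter} gives $N\ge\Lambda^n$. Otherwise we apply it to $k-1$ of these factors and obtain $N\ge\delta_0^{k-1}$.
\end{proof}

\begin{Remark}\label{rem:e}
From $\ln s\le s-1$ we get $\delta_0\le\Lambda^{\delta_0}<e\,\delta_0$. For the degree set $[\delta_0:\delta_0^2]$ we have $\ln(\Lambda^{\delta_0}/\delta_0)\ge\delta_0\sum_{j=\delta_0+1}^{\delta_0^2}j^{-2}$, so $\Lambda^{\delta_0}/\delta_0\to e$ as $\delta_0\to\infty$.
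\end{Remark}

\section{A Generic Construction Method}
In this section, we fix an $L\times b$ array that is balanced for $\{1/\delta_0,\ldots,1/\delta_{m-1}\}$, and we turn it into codes of every length.

\subsection{The Matrices of One Group of Nodes}
Let $R_{i,z}$ be the $(L/\delta_z)\times L$ matrix that selects the coordinates $x$ with $u_i(x)<1/\delta_z$. An $L\times L$ matrix $A$ is called \emph{$i$-admissible} if every nonzero off-diagonal entry $A(x,y)$ satisfies
\[
u_i(y)>u_i(x)\qquad\text{and}\qquad u_j(y)\le u_j(x)\ \text{ for all }j\ne i .
\]
The entries that are allowed to be nonzero, including the diagonal ones, are called \emph{free}. An $i$-admissible matrix is triangular when the indices are sorted by $u_i$. Hence its eigenvalues, and those of its principal submatrices, are among its diagonal entries.

Let $A_j$ be $j$-admissible, let $i\ne j$, and put $R=R_{i,z}$. If $u_i(x)<1/\delta_z$ and $A_j(x,y)\ne0$, then $u_i(y)<1/\delta_z$. Therefore
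\begin{equation}\label{eq:align}
RA_j=\tilde A_jR,\qquad\text{where }\tilde A_j=RA_jR^\top .
\end{equation}
We require the matrices $A_0,\ldots,A_{b-1}$ to satisfy two conditions.
\begin{itemize}
\item[C1.] For every nonempty $J\subseteq[0:b)$, the block matrix $(A_j^t)_{t\in[0:|J|),\,j\in J}$ is nonsingular.
\item[C2.] For all $i$, $z$ and $J\subseteq[0:b)\setminus\{i\}$, with $R=R_{i,z}$, the square matrix with block rows $\big(RA_i^t,\ (\tilde A_j^t)_{j\in J}\big)$, $t\in[0:\delta_z+|J|)$, is nonsingular.
\end{itemize}

\begin{Lemma}\label{lem:local}
There is a constant $c_0$, depending only on the array and on $\delta_{[0:m)}$, with the following property. For every $\mathcal S\subseteq\F_q$ with $|\mathcal S|>c_0$, there are $i$-admissible matrices $A_i$, $i\in[0:b)$, that satisfy C1 and C2 and have all their free entries in $\mathcal S$.
\end{Lemma}
\begin{proof}
Each determinant in C1 and C2 is a polynomial in the free entries. We show that each is a nonzero polynomial by a substitution over the algebraic closure of $\F_q$. For C1, take $A_j=\lambda_jI$ with distinct $\lambda_j$.

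For C2, take the stars of Lemma \ref{lem:star} for $i$ and $\theta=\delta_z$. Choose pairwise distinct elements $\mu_x$, $x\in[0:L)$, and $\lambda_j$, $j\in J$. Put $A_j=\lambda_jI$. Put $A_i(x,x)=\mu_x$ for all $x$, put $A_i(x,y)=\mu_y-\mu_x$ when $y$ is a leaf with center $x$, and let all other entries be zero. This matrix is $i$-admissible. For a center $x$ with leaves $y$, row $x$ of the $t$-th block row maps a vector $(\mathbf v,(\mathbf v_j)_{j\in J})$ to
\[
\mu_x^t\Big(v(x)-\sum_yv(y)\Big)+\sum_y\mu_y^tv(y)+\sum_{j\in J}\lambda_j^tv_j(x).
\]
Thus the system splits into one nonsingular Vandermonde system of order $\delta_z+|J|$ for each star.

The product of all the determinants is therefore a nonzero polynomial. Its degree is bounded by a constant $c_0$ that does not depend on the field. Such a polynomial does not vanish identically on a grid whose sides have more than $c_0$ elements.
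\end{proof}

\subsection{The MDS and Repair Properties}
The next lemma combines conditions that hold on separate tensor factors. Its proof is in Appendix \ref{app:glue}.

\begin{Lemma}\label{lem:glue}
For $a\in[0:\tau)$, let $S_a$ be a $\nu_a\times d_a\nu_a$ matrix and let $T_a$ be a square matrix of order $d_a\nu_a$, where $d_a\ge0$. Assume that the matrix with block rows $S_aT_a^t$, $t\in[0:d_a)$, is nonsingular for each $a$, and that no two of the $T_a$ have a common eigenvalue. For a matrix $Q$, write $[Q]_a=I_{\nu_0\cdots\nu_{a-1}}\otimes Q\otimes I_{\nu_{a+1}\cdots\nu_{\tau-1}}$. If
\[
\sum_a[S_aT_a^t]_a\mathbf v_a=\mathbf 0\qquad\text{for all }0\le t<\sum_ad_a,
\]
then every $\mathbf v_a$ is zero.
\end{Lemma}

\begin{Theorem}\label{thm:generic}
Suppose that there is a $\{1/\delta_0,\ldots,1/\delta_{m-1}\}$-balanced $L\times b$ array. Then for all $n,k$ and every prime power $q\ge Ln+c_0$, there is a linear $(n,k)$ MDS array code over $\F_q$ with the $\delta_{[0:m)}$-optimal access property, fixed access sets, and $N=L^{\lceil n/b\rceil}$.
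\end{Theorem}
\begin{proof}
Let $\tau=\lceil n/b\rceil$. For $a=0,\ldots,\tau-1$ in turn, choose $A_0^{(a)},\ldots,A_{b-1}^{(a)}$ by Lemma \ref{lem:local}, where $\mathcal S$ consists of the field elements not yet used as diagonal entries. At most $(\tau-1)bL<Ln$ elements are excluded, so this is possible. Matrices of different groups then have no common eigenvalue. Define the code by \eqref{eq:pc} with
\[
B_{ab+j}=I_{L^a}\otimes A_j^{(a)}\otimes I_{L^{\tau-a-1}},\qquad j\in[0:b),\ ab+j<n .
\]

\emph{MDS property.} Take $r$ nodes, and let $J_a$ be the set of their positions in group $a$. Apply Lemma \ref{lem:glue} with $\nu_a=L$ and
\begin{equation}\label{eq:pair}
d_a=|J_a|,\qquad S_a=(I,\ldots,I),\qquad T_a=\mathrm{blkdiag}(A_j^{(a)})_{j\in J_a}.
\end{equation}
Its hypothesis holds by C1. Up to a permutation of columns, its system consists of the $r$ chosen block columns of the parity-check matrix. So these columns form a nonsingular matrix.

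\emph{Repair property.} Let node $i=a_0b+i_0$ fail. Let $\mathcal H$ be any set of $k+\delta_z-1$ helpers, and let $\mathcal D$ be the set of the other $r-\delta_z$ surviving nodes. Put $R=R_{i_0,z}$ and $\hat R=I_{L^{a_0}}\otimes R\otimes I_{L^{\tau-a_0-1}}$. From each helper $j$ we read the $N/\delta_z$ symbols $\hat R\mathbf f_j$.

For $j\ne i$ we have $\hat RB_j=\tilde B_j\hat R$, where $\tilde B_j=\hat RB_j\hat R^\top$. This follows from \eqref{eq:align} if $j$ is in group $a_0$, and it is immediate otherwise. Multiplying \eqref{eq:pc} by $\hat R$ gives
\begin{equation}\label{eq:repair}
\hat RB_i^t\mathbf f_i+\sum_{j\in\mathcal D}\tilde B_j^t\hat R\mathbf f_j=-\sum_{j\in\mathcal H}\tilde B_j^t\hat R\mathbf f_j,\qquad t\in[0:r),
\end{equation}
and the right-hand side is known. Let $J_a$ now be the set of positions of $\mathcal D$ in group $a$. Use \eqref{eq:pair} with $\nu_a=L$ for $a\ne a_0$, and put
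\[
\nu_{a_0}=L/\delta_z,\qquad d_{a_0}=\delta_z+|J_{a_0}|,\qquad S_{a_0}=(R,I,\ldots,I),\qquad T_{a_0}=\mathrm{blkdiag}\big(A_{i_0}^{(a_0)},(\tilde A_j^{(a_0)})_{j\in J_{a_0}}\big).
\]
Then $\sum_ad_a=r$, and the hypothesis of Lemma \ref{lem:glue} holds by C1 and C2. Hence \eqref{eq:repair} has a unique solution in the unknowns $\mathbf f_i$ and $\hat R\mathbf f_j$, $j\in\mathcal D$.
\end{proof}

\section{MDS Array Codes from Recursively Constructed Arrays}
By Theorem \ref{thm:generic}, it remains to construct balanced arrays with few rows.

\subsection{The Exact Minimum for Divisor Chains}
The basic operation replaces each column by a group of columns and selects one winner in each group.

\begin{Lemma}\label{lem:group}
If there is a $P$-balanced $L\times b$ array and $s\ge2$ is an integer, then there is an $Ls^b\times sb$ array that is balanced for $\{p/s:p\in P\cup\{1\}\}$.
\end{Lemma}
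\begin{proof}
Let $\mathbf w$ be a random row of the given array. Divide the new columns into $b$ groups of size $s$. In each group choose a winner uniformly, independently of the other groups and of $\mathbf w$. The winner of group $g$ receives the entry $w_g/s$, and all other columns receive $1/s$. There are $Ls^b$ equally likely outcomes, which form the new rows.

Let column $i$ be in group $g$, and let $h$ be nonincreasing. Let $h_0$ be the value of $h(\mathbf u_{-i})$ after the other entries of group $g$ are raised to $1/s$. Then $h_0\le h(\mathbf u_{-i})$, with equality when $i$ wins. Moreover, $h_0$ does not involve the winner of group $g$. Given the other winners, it is a nonincreasing function of $\mathbf w_{-g}$. Hence, for $p\in P\cup\{1\}$,
\[
\E\big[h(\mathbf u_{-i})\one(u_i<p/s)\big]=\frac1s\E\big[h_0\one(w_g<p)\big]\le\frac ps\E[h_0]\le\frac ps\E\big[h(\mathbf u_{-i})\big].\qedhere
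\]
\end{proof}

\begin{Theorem}\label{thm:chain}
Let $\delta_0\mid\delta_1\mid\cdots\mid\delta_{m-1}$, so that $\delta=\delta_{m-1}$. For all $n,k$, there is a linear $(n,k)$ MDS array code over a field of size $O(n)$ with the $\delta_{[0:m)}$-optimal access property, fixed access sets, and $N=\Lambda^{\delta\lceil n/\delta\rceil}$. If $\delta\mid n$ and $\Lambda^n\le\delta_0^{k-1}$, then the smallest sub-packetization level of any such code with fixed access sets, linear or not and over any alphabet, is exactly
\[
\Lambda^n=\prod_{z=0}^{m-1}\Big(\frac{\delta_z}{\delta_{z-1}}\Big)^{n/\delta_z}.
\]
The condition $\Lambda^n\le\delta_0^{k-1}$ holds whenever $n\ge(r+1)\delta$.
\end{Theorem}
\begin{proof}
Put $s_z=\delta_z/\delta_{z-1}$. Start from the $1\times1$ array $(0)$, and apply Lemma \ref{lem:group} with $s=s_{m-1},s_{m-2},\ldots,s_0$ in this order. Before the step with $s_z$, the array has $\delta/\delta_z$ columns and is balanced for $\{\delta_z/\delta_y:y\ge z\}$. That step multiplies the number of rows by $s_z^{\delta/\delta_z}$. The final array has size $\Lambda^\delta\times\delta$ and is balanced for all $1/\delta_y$. Theorem \ref{thm:generic} gives the code, and Theorem \ref{thm:lower} gives the minimality.

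Finally, $\ln s\le(s-1)\ln2$ for every positive integer $s$. So $\ln\Lambda\le\sum_z(1/\delta_{z-1}-1/\delta_z)\ln2$, that is, $\Lambda\le2^{1-1/\delta}$. For $n\ge(r+1)\delta$, this gives $\Lambda^n\le2^{k-1}$.
\end{proof}

The rows of this array are the outcomes of a knockout tournament among $\delta$ nodes, in which each match of round $z$ has $s_z$ players. A symbol is read in the repair of node $i$ with parameter $\delta_z$ exactly when $i$ wins rounds $0,\ldots,z$. Without the assumption of fixed access sets, Theorem \ref{thm:lower} shows that $\Lambda^n$ still exceeds the minimum by a factor less than $2^{r+1}$.

\begin{Example}
For $\{2,4\}$ the array has $8$ rows and $4$ columns. Its transpose is
\[
\frac14\begin{pmatrix}
0&0&2&2&1&1&2&2\\
2&2&0&0&2&2&1&1\\
1&2&1&2&0&2&0&2\\
2&1&2&1&2&0&2&0
\end{pmatrix}.
\]
For node $0$ and $\theta=2$, the access set is $\{0,1,4,5\}$, with stars $\{0,2\},\{1,3\},\{4,6\},\{5,7\}$. For $\theta=4$, it is $\{0,1\}$, with stars $\{0,2,4,6\},\{1,3,5,7\}$. The resulting codes have $N=8^{\lceil n/4\rceil}$.
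\end{Example}

\subsection{Arbitrary Sets of Repair Degrees}
As in \cite{LLT}, put $l_z=\delta/\delta_z$ for $z\in[0:m)$ and $l_m=0$. By Lemma \ref{lem:group} with $s=\delta_0$, it suffices to construct arrays that are balanced for the thresholds $\delta_0/\delta_z=l_z/l_0$. Random permutations give a first solution; this is a special case of \cite{JP}.

\begin{Lemma}\label{lem:perm}
Let $v_0\le\cdots\le v_{b-1}$ lie in $[0,1)$, and suppose that exactly $pb$ of them are less than $p$ for each $p\in P$. The array whose rows are the distinct orderings of these numbers is $P$-balanced.
\end{Lemma}
\begin{proof}
Write $u_i=v_{\sigma(i)}$ for a uniform permutation $\sigma$, and put $g_c=\E[h(\mathbf u_{-i})\mid\sigma(i)=c]$. If $\sigma(i)=c$, then exchanging the ranks $c$ and $c+1$ does not increase any entry of $\mathbf u_{-i}$. Hence $g_c\le g_{c+1}$, and so $\sum_{c<pb}g_c\le p\sum_cg_c$.
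\end{proof}

The cost per column in Lemma \ref{lem:perm} grows with the number of thresholds. The next lemma removes this dependence.

\begin{Lemma}\label{lem:expand}
Let $P=\{1/l,2/l,\ldots,1\}$ for a positive integer $l$. If there is a $P$-balanced $L\times b$ array with $b\ge4$, then there is a $P$-balanced $(12!\,L)\times(b+8)$ array.
\end{Lemma}

The construction is as follows. Divide the \emph{cells} $0,\ldots,11$ into the four classes
\[
\{0\},\qquad[1:5],\qquad[6:10],\qquad\{11\},
\]
and let $\kappa(c)\in[0:4)$ be the index of the class containing $c$. Let $\mathbf w$ be a random row of the given array, and let $\sigma$ be an independent uniform permutation of $[0:12)$. The new row is $(u_0,\ldots,u_{11},w_4,\ldots,w_{b-1})$, where
\begin{equation}\label{eq:expand}
u_i=\frac{\sigma(i)+w_{\kappa(\sigma(i))}}{12}.
\end{equation}
With a separate offset for each cell, \eqref{eq:expand} would be a step of iterated Latin hypercube sampling \cite{MBC,CM}, and it would not increase the number of columns. Here five cells share one offset. This creates a positive dependence, and the proof in Appendix \ref{app:expand} shows that the permutation compensates for it.

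\begin{Theorem}\label{thm:general}
For every set $\delta_{[0:m)}$ and all $n,k$, there are linear $(n,k)$ MDS array codes with the $\delta_{[0:m)}$-optimal access property, fixed access sets, and any one of the following sets of parameters:
\begin{itemize}
\item[(i)] $N=\Big(\delta_0^{l_0}\,l_0!\big/\prod_z(l_z-l_{z+1})!\Big)^{\lceil n/\delta\rceil}\le(m\delta_0)^{l_0\lceil n/\delta\rceil}$, over a field of size $O(n)$;
\item[(ii)] $N\le454\,\delta^2(12.2\,\delta_0)^{\lceil n/\delta_0\rceil}$, over every sufficiently large field;
\item[(iii)] $N=O\big((12.2\,\delta_0)^{n/\delta_0}\big)$, over a field of size $O(n)$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Apply Lemma \ref{lem:perm} to $l_z-l_{z+1}$ copies of $l_{z+1}/l_0$ for each $z\in[0:m)$. Exactly $l_y$ of these $l_0$ numbers are less than $l_y/l_0$, and they have at most $m^{l_0}$ orderings. Now apply Lemma \ref{lem:group} with $s=\delta_0$, and then Theorem \ref{thm:generic}.

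For (ii) and (iii), let $P=\{1/l_0,\ldots,1\}$. The array with rows $(x/l_0,(l_0-1-x)/l_0)$, $x\in[0:l_0)$, is $P$-balanced, because a nonincreasing function of either entry is a nondecreasing function of the other. The product of two copies has size $l_0^2\times4$. Applying Lemma \ref{lem:expand} $t$ times gives a $P$-balanced array of size $l_0^2(12!)^t\times(8t+4)$. Note that $12!<12.2^8$.

(ii) Put $g=\lceil n/\delta_0\rceil$ and $t=\lceil(g-4)/8\rceil$, so that $g\le8t+4$ and $8t\le g+3$. Keep $g$ columns, and apply Lemma \ref{lem:group} with $s=\delta_0$. The result has at least $n$ columns, and its number of rows is
\[
l_0^2(12!)^t\delta_0^g\le12.2^3\,l_0^2\,(12.2\,\delta_0)^g\le454\,\delta^2(12.2\,\delta_0)^g,
\]
since $l_0\le\delta/2$. Apply Theorem \ref{thm:generic}.

(iii) Fix $t$, independent of $n$, such that $l_0^2(12!)^t\le12.2^{8t+4}$. Lemma \ref{lem:group} gives an array with $b=(8t+4)\delta_0$ columns and $L\le(12.2\,\delta_0)^{b/\delta_0}$ rows. Theorem \ref{thm:generic} then gives $N\le L\,(12.2\,\delta_0)^{n/\delta_0}$.
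\end{proof}

Combining Theorems \ref{thm:lower}, \ref{thm:chain} and \ref{thm:general}, we obtain the following.

\begin{Corollary}\label{cor:base}
Fix $r$ and $\delta_{[0:m)}$. Let $N^*(n)$ be the smallest sub-packetization level of any $(n,n-r)$ MDS array code with the $\delta_{[0:m)}$-optimal access property. Then
\[
\delta_0\le\Lambda^{\delta_0}\le\liminf_{n\to\infty}N^*(n)^{\delta_0/n}\le\limsup_{n\to\infty}N^*(n)^{\delta_0/n}\le\min\{m,12.2\}\,\delta_0 .
\]
For divisor chains, the limit exists and equals $\Lambda^{\delta_0}$.
\end{Corollary}

By Remark \ref{rem:e}, the constant $12.2$ cannot be replaced by a number smaller than $e$. Some dependence on $\delta$ in Theorem \ref{thm:general}(ii) is also necessary, since $\delta$ divides $N$.

\section{Comparisons}
Table \ref{tab:asym} compares the bases of the exponential growth. Table \ref{tab:num} lists the sub-packetization levels for those examples of \cite{LLT} in which $\delta$ divides $n=24$. Its lower bounds are those of Theorem \ref{thm:lower} for fixed access sets, and its new codes are those of Theorems \ref{thm:chain} and \ref{thm:general}(i).

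\begin{table}[htbp]
\centering
\caption{The base $\beta$ in $N=\beta^{n/\delta_0+O(1)}$, for fixed $r$ and $\delta_{[0:m)}$}\label{tab:asym}
\begin{tabular}{|l|c|c|}
\hline
 & Degree sets & $\beta$\\
\hline
Ye and Barg \cite{YB1} & all & $\delta^{\delta_0}$\\
Liu, Li and Tang \cite{LLT} & $\delta_0\le4$ & $\delta$\\
Liu, Li and Tang \cite{LLT} & $\delta_0\ge5$ & $\mathrm{lcm}(4,\delta)^{\delta_0/4}$\\
\hline
Theorem \ref{thm:chain} & divisor chains & $\Lambda^{\delta_0}$ (optimal)\\
Theorem \ref{thm:general} & all & at most $\min\{m,12.2\}\,\delta_0$\\
Theorem \ref{thm:lower} (lower bound) & all & at least $\Lambda^{\delta_0}\ge\delta_0$\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Sub-packetization levels for $n=24$}\label{tab:num}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $\delta_{[0:m)}$ & Lower bound & New code & Code of \cite{LLT}\\
\hline
20 & $\{2,4\}$ & $262144$ & $262144$ & $4^{12}\approx1.7\times10^{7}$\\
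20 & $\{2,3\}$ & $104976$ & $331776$ & $6^{12}\approx2.2\times10^{9}$\\
20 & $\{2,3,4\}$ & $524288$ & $14745600$ & $12^{12}\approx8.9\times10^{12}$\\
19 & $\{3,4\}$ & $36864$ & $104976$ & $12^{8}\approx4.3\times10^{8}$\\
18 & $\{4,6\}$ & $20736$ & $36864$ & $12^{6}\approx3.0\times10^{6}$\\
\hline
\end{tabular}
\end{table}

The earlier codes keep two advantages. Their coefficients are given explicitly, whereas ours are found by a search within each group of nodes. Their field sizes are small multiples of $n$, whereas the constants in our bound $Ln+c_0$ can be large.

\section{Conclusion}
We proved a lower bound on the sub-packetization level of all optimal access MDS array codes with multiple repair degrees, and we attained it for every divisor chain. For arbitrary degree sets, we showed that the additional degrees change the optimal base by at most an absolute constant factor, and that their least common multiple need enter only through a polynomial prefactor. The exact base for the other degree sets remains open. In the first such case, $\{2,3\}$, the minimum grows at least like $18^{n/6}$ and at most like $24^{n/6}$.

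\appendices
\section{Proof of Lemma \ref{lem:glue}}\label{app:glue}
We ignore the indices $a$ with $d_a=0$. Put $d=\sum_ad_a$, and consider the sequences $y_a(t)=[S_aT_a^t]_a\mathbf v_a$, $t\ge0$, and $y=\sum_ay_a$. Let $E$ be the shift operator, $(Ey)(t)=y(t+1)$.

The rows of the matrices $S_aT_a^t$, $t<d_a$, span the whole row space. So there are $\nu_a\times\nu_a$ matrices $P_{a,t}$ with
\[
S_aT_a^{d_a}+\sum_{t<d_a}P_{a,t}S_aT_a^t=0 .
\]
Hence the operator $Q_a=E^{d_a}+\sum_{t<d_a}[P_{a,t}]_aE^t$ annihilates $y_a$. The operators $Q_a$ commute, because their coefficients act on different tensor factors. Their product therefore annihilates $y$. This product is a monic recurrence of order $d$, and $y(0)=\cdots=y(d-1)=\mathbf 0$. Thus $y$ is identically zero.

Let $\chi_a$ be the characteristic polynomial of $T_a$. By the Cayley--Hamilton theorem, $\chi_a(E)y_a=0$. Since $y_a=-\sum_{a'\ne a}y_{a'}$, the operator $\prod_{a'\ne a}\chi_{a'}(E)$ also annihilates $y_a$. These two polynomials are coprime, so $y_a=0$. The equations $y_a(t)=\mathbf 0$, $t<d_a$, now give $\mathbf v_a=\mathbf 0$.\hfill$\blacksquare$

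\section{Proof of Lemma \ref{lem:expand}}\label{app:expand}
First consider a retained column $w_i$, $i\ge4$. For fixed $\sigma$, a nonincreasing function of the other new entries is a nonincreasing function of $\mathbf w_{-i}$. So \eqref{eq:bal} is inherited from the given array.

Now fix $i\in[0:12)$, a nonincreasing function $h$ of the new entries other than $u_i$, and $p\in P$ with $p<1$. Write $12p=j+\phi$ with $j\in[0:12)$ and $\phi\in[0,1)$. Then $\phi\in P\cup\{0\}$. Let $[\alpha:\beta]$ be the class of cell $j$, and let $w_*=w_{\kappa(j)}$ be its offset. By \eqref{eq:expand}, we have $u_i<p$ exactly when either $\sigma(i)<j$, or $\sigma(i)=j$ and $w_*<\phi$.

For $c\in[0:12)$ and $\mathbf w\in[0,1)^b$, let $g_c(\mathbf w)$ be the average of $h$ over all $\sigma$ with $\sigma(i)=c$. Each $g_c$ is nonincreasing in $\mathbf w$, and
\begin{equation}\label{eq:two}
12\,\E[h\,\one(u_i<p)]=\sum_{c<j}\E[g_c]+\E[g_j\one(w_*<\phi)],\qquad12\,\E[h]=\sum_{c=0}^{11}\E[g_c].
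\end{equation}
An entry that moves to a smaller cell decreases, whatever its old and new offsets are. This gives two facts.
\begin{itemize}
\item[F1.] We have $g_c(\mathbf w)\le g_{c+1}(\mathbf w)$. Indeed, exchange column $i$ in cell $c$ with the column in cell $c+1$. This is a bijection between the two sets of permutations, and it does not decrease $h$.
\item[F2.] We have $g_\alpha(\mathbf w')\le g_\beta(\mathbf w)$ whenever $\mathbf w'$ and $\mathbf w$ differ only in the coordinate $w_*$. Indeed, move column $i$ from cell $\alpha$ to cell $\beta$, and move the columns in cells $\alpha+1,\ldots,\beta$ down by one cell. This is again a bijection. Among the arguments of $h$, only the moved entries involve $w_*$, and all of them decrease.
\end{itemize}

Let $\bar g(\mathbf w)$ be the value of $g_\alpha$ after $w_*$ is replaced by $0$. It is a nonincreasing function of the coordinates other than $w_*$, so the balance of the given array yields
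\begin{equation}\label{eq:gbar}
\E[\bar g\,\one(w_*<\phi)]\le\phi\,\E[\bar g].
\end{equation}
Also $g_\alpha\le\bar g$ by monotonicity, and $\bar g\le g_\beta$ by F2. Put
\[
x_c=\E[\max(g_c-\bar g,0)],\qquad y_c=\E[\max(\bar g-g_c,0)].
\]
By F1, the sequence $x_c$ is nondecreasing and vanishes for $c\le\alpha$. Likewise, $y_c$ is nonincreasing and vanishes for $c\ge\beta$. From \eqref{eq:two} and \eqref{eq:gbar},
\begin{align*}
12\,\E[h\,\one(u_i<p)]&\le(j+\phi)\E[\bar g]+\sum_{c\le j}x_c-\sum_{c<j}y_c,\\
12p\,\E[h]&=(j+\phi)\E[\bar g]+p\sum_cx_c-p\sum_cy_c .
\end{align*}
Since $j/12\le p\le(j+1)/12$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{c\le j}x_c\le\frac j{12}\sum_cx_c\qquad\text{and}\qquad\sum_{c<j}y_c\ge\frac{j+1}{12}\sum_cy_c .
\end{equation}
If $\alpha=\beta=j$, both inequalities follow from the vanishing properties. Otherwise the class is $[1:5]$ or $[6:10]$, and in both cases
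\begin{equation}\label{eq:14}
(\alpha+1)(12-\beta)=14\ge12 .
\end{equation}

The sequence $(x_c)$ is a nonnegative combination of the steps $\one(c\ge s)$ with $s\ge\alpha+1$. For such a step, the first inequality in \eqref{eq:goal} is trivial if $s>j$. If $s\le j$, it reads $j+1-s\le j(12-s)/12$, which is equivalent to $s(12-j)\ge12$. This follows from \eqref{eq:14}, because $j\le\beta$.

The sequence $(y_c)$ is a nonnegative combination of the steps $\one(c<s)$ with $s\le\beta$. For such a step, the second inequality in \eqref{eq:goal} is trivial if $s\le j$. If $s>j$, it reads $j\ge(j+1)s/12$, which is equivalent to $(j+1)(12-s)\ge12$. This follows from \eqref{eq:14}, because $j\ge\alpha$.\hfill$\blacksquare$

\end{document}
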